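# Holographic entropy growth and the Kolmogorov-Sinai bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maier, Schäfer and Waeber conjectured that the chaos bound limits the ensemble averaged growth rate of the entropy density to $\pi T s_{eq}$. They reported numerical evidence that the apparent horizon saturates this limit during homogeneous isotropization of strongly coupled $\mathcal N=4$ Super Yang-Mills theory. We treat the same nonlinear Einstein equations analytically, assuming only that smooth data evolve smoothly outside the apparent horizon, and determine which entropy curves they allow. Every state thermalizes exponentially. Conversely, every continuous nondecreasing curve that tends to $s_{eq}$ is followed, to any accuracy, by the apparent horizon entropy $s_A$ of some state. The slope of a linear stage can therefore take any positive value, even for ensembles that meet all the selection criteria of the numerical study. A universal bound does hold for the event horizon entropy: $ds_E/dt\le 2\pi T(s_E-s_A)$ and $ds_E/dt\le\frac32\pi T s_E$. These inequalities need no averaging, and both constants are optimal.

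## 1 Introduction

How fast an isolated system can produce entropy is a basic question in the study of thermalization, from heavy ion collisions to black holes. For many classical chaotic systems the answer is known. After a transient, the coarse grained entropy averaged over initial distributions rises linearly at the Kolmogorov-Sinai rate, the sum of the positive Lyapunov exponents [1]. The quantum Lyapunov exponent obeys the Maldacena-Shenker-Stanford (MSS) bound $\lambda\le2\pi T$ [2], which black holes saturate. It has been suggested that they are also the fastest generators of entropy [3].

Maier, Schäfer and Waeber [4] made this suggestion quantitative. For averages over far from equilibrium states with final temperature $T$ and final entropy density $s_{eq}$, they conjectured

$$\Big\langle\frac{ds}{dt}\Big\rangle\le \pi T s_{eq},\tag{1.1}$$

with equality during the linear stage in theories dual to Einstein gravity. They identified $s$ with the apparent horizon entropy density $s_A$ in the isotropization problem of Chesler and Yaffe [5]. Averaging over numerical solutions, they found a slope of $(0.98\pm0.16)\,\pi Ts_{eq}$.

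Other work bears on this question without deciding it. Numerical solutions show that the isotropization time depends on where in the bulk the initial anisotropy sits [6], and that $s_A$ approaches equilibrium through a sequence of plateaus [7]. Speed limits in terms of the energy have been proved for holographic entanglement and complexity, using monotonic mass functions [8]. To first order around a stationary black hole, the growth of the event horizon is fixed by its area excess over the apparent horizon [9]. Nonlinear stability theorems for spherical and planar AdS black holes within their symmetry classes cover small perturbations [10]. We know of no proof or disproof of (1.1).

In this paper we first determine all possible entropy curves in the model of [4]. The ratio $s_A/s_{eq}$ is always nondecreasing and tends to 1 exponentially, however large the initial data. Conversely, *for every continuous nondecreasing $f:[0,\infty)\to[0,1]$ with $f(\infty)=1$, and every $\delta>0$, there is a smooth initial state with*

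$$\sup_{t\ge0}\Big|\frac{s_A(t)}{s_{eq}}-f(t)\Big|<\delta,\qquad \frac{ds_A}{dt}\Big|_{t=0}<\delta\,\pi Ts_{eq}.\tag{1.2}$$

No external source and no bulk matter is used. The dynamics therefore imposes neither the bound (1.1) nor its saturation.

We then find a bound that does hold. *In every state and at every time, the event horizon entropy density $s_E$ satisfies*

$$\frac{ds_E}{dt}\le\frac32\pi Ts_{eq}\Big[\Big(\frac{s_E}{s_{eq}}\Big)^{4/3}-\Big(\frac{s_A}{s_{eq}}\Big)^{4/3}\Big]\le2\pi T\,(s_E-s_A),\tag{1.3}$$

*and neither $\frac32\pi T$ nor $2\pi T$ can be lowered.* We prove the inequality in any dimension, and with bulk matter that obeys the dominant energy condition.

We work in classical gravity and with homogeneous states. As in [4], a state is a smooth set of initial data with an apparent horizon. Like the numerical literature, we take for granted that such data evolve into a smooth solution outside the apparent horizon, with the usual near-boundary expansion. We do not prove this existence statement, which (1.1) also presupposes.

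## 2 Lyapunov exponents, ensemble averages and horizon entropies

The argument of [4] assigns $s_{eq}$ Lyapunov exponents to each unit of volume. If half of them equal $2\pi T$ and the rest are negative, the positive ones sum to $\pi Ts_{eq}$. Writing the measured slope as

$$\Big\langle\frac{ds_A}{dt}\Big\rangle=c\,\pi Ts_{eq},\tag{2.1}$$

one would read $c=1$ as evidence for a symmetric spectrum and $c=2$ as evidence for a purely positive one. No spectrum compatible with the MSS bound gives $c>2$.

The average is meant to run over Hilbert space, but no corresponding measure on bulk data is known. The ensembles of [4] are instead selected and tested by practical criteria. The initial entropy is a small fraction of $s_{eq}$. The initial slope lies below a cut-off, so as to remove histories that skip the linear stage. Finally, the averaged pressures should be thermal.

There are three possibilities for ensembles of this kind.

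- The Einstein equations force a single value of $c$, which could then measure the Lyapunov spectrum.
- The value depends on the ensemble but has a universal upper limit.
- Every positive value occurs, so that $c$ characterizes the ensemble.

We will show that the third is realized. The mechanism is the one seen numerically in [6]: an outgoing wave packet reflects off the boundary and then reaches the horizon at essentially the same infalling time. A train of packets should thus produce a staircase in $s_A$. The difficulty is that the packets carry most of the energy, so they strongly redshift and deflect one another. Section 3 provides estimates that hold in this regime, and section 4 solves the mutual interaction in the limit of thin packets.

## 3 Holographic isotropization and its monotonic quantities

With $r=1/\rho$, the metric used in [4] is

$$ds^2=2\,dt\,dr-2A\,dt^2+\Sigma^2\hat g_{ij}dx^idx^j,\qquad \hat g=\mathrm{diag}(e^B,e^B,e^{-2B}).\tag{3.1}$$

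Let a prime denote $\partial_r$, and let $D=\partial_t+A\partial_r$ be the derivative along outgoing light rays. We need the following Einstein equations [5]:

$$\begin{aligned}\Sigma''&=-\tfrac12B'^2\Sigma,&(\Sigma^2D\Sigma)'&=2\Sigma^3,\\ (\Sigma^{3/2}DB)'&=-\tfrac32\Sigma^{1/2}B'D\Sigma,\qquad& D^2\Sigma&=A'D\Sigma-\tfrac12\Sigma(DB)^2.\end{aligned}\tag{3.2}$$

We use units with $\pi T=1$. Up to a shift of $r$, the boundary conditions are $\Sigma=r+O(r^{-7})$, $2A=r^2-r^{-2}+O(r^{-6})$ and $B=O(r^{-4})$.

The first equation gives $\Sigma'\ge1$, so $z=1/\Sigma$ is a good radial coordinate. Define

$$n=\frac1{\Sigma'},\quad h=2z^2D\Sigma,\quad \psi=\frac{B}{\sqrt2\,z^{3/2}},\quad Y=\partial_z\psi,\quad Q=Y+\frac{3\psi}{2z}.\tag{3.3}$$

In the coordinates $(t,z)$ we have $\partial_r=-(z^2/n)\partial_z$ and $D=\partial_t-\frac h2\partial_z$. Outgoing rays thus obey $\dot z=-h/2$, where the dot means $d/dt$. The first three equations in (3.2) become

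$$\partial_zn=-z^4Q^2n,\qquad z\,\partial_zh=-4(n-h),\qquad \partial_z\Big(D\psi-\frac{3h}{4z}\psi\Big)=-\frac{3h}{4z}Q.\tag{3.4}$$

Expanding the third with the help of the second gives

$$\partial_tY=\tfrac12\partial_z(hY)-\tfrac12U\psi,\qquad U=\frac{3(8n-3h)}{4z^2}.\tag{3.5}$$

The first two can be integrated from the boundary. With $d\nu=Q^2dz$,

$$n(z)=\exp\Big(-\int_0^zy^4\,d\nu(y)\Big),\qquad h(z)=1-z^4+4z^4\int_0^z\frac{1-n(y)}{y^5}\,dy.\tag{3.6}$$

These formulas make sense for any finite positive measure $\nu$, and they show that *decreasing $\nu$ decreases $h$*. For two measures $\nu,\tilde\nu$, exchanging the order of integration gives

$$|n-\tilde n|,\ |h-\tilde h|\le z^4\int_0^z d|\nu-\tilde\nu|.\tag{3.7}$$

Since $\partial_z(z^{-4}h)=-4nz^{-5}<0$, the function $h$ has only one zero, and this zero is simple. It is the apparent horizon $z_A(t)$, and $s_A/s_{eq}=z_A^{-3}$. We work in the exterior region $0<z\le z_A$.

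Define the mass function $m$ by $h=n(1-mz^4)$, that is, $m=\Sigma^4-2\Sigma^2\Sigma'D\Sigma$. It equals 1 at the boundary and $z_A^{-4}$ at the horizon. Equations (3.2) imply

$$\partial_zm=-\frac hnQ^2,\qquad Dm=\frac{(DB)^2}{nz^3}.\tag{3.8}$$

Hence $0<m\le\min(1,z^{-4})$ and $z_A\ge1$. Because $\partial_zh=-4nmz^3$, we obtain

$$0\le h\le n\le1,\qquad -4\le\partial_zh\le0.\tag{3.9}$$

At the horizon $\partial_zm=0$, so the horizon mass grows at the rate $Dm$. The bracket in the last equation of (3.4) equals $z^{-3/2}DB/\sqrt2$ and vanishes at the boundary. Therefore

$$\frac{d}{dt}z_A^{-4}=\frac{9}{8\,n(z_A)}\Big(\int_0^{z_A}\frac{hQ}{z}\,dz\Big)^2\ge0.\tag{3.10}$$

Our main tool is a weighted estimate in the spirit of the method of Dafermos and Rodnianski [11]. In the present system all nonlinear terms in this estimate have a favorable sign, so no smallness assumption is needed. Let $\xi(t)$ be either the apparent horizon or an outgoing ray in the exterior, and set

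$$F_p(t)=\int_0^{\xi(t)}z^pY^2\,dz.$$

Multiply (3.5) by $2z^pY$ and integrate by parts. There is no contribution from $z=0$, where $\psi=O(z^{5/2})$, and we find

$$\begin{aligned}\dot F_p={}&\Big[\big(\dot\xi+\tfrac h2\big)z^pY^2-\tfrac12z^pU\psi^2\Big]_{z=\xi}-\frac12\int_0^\xi z^{p-1}\big[ph+4(n-h)\big]Y^2dz\\&+\frac12\int_0^\xi\partial_z(z^pU)\,\psi^2dz.\end{aligned}\tag{3.11}$$

The boundary term is nonpositive. Indeed $U>0$, while $\dot\xi+h/2$ vanishes on a ray and equals $\dot z_A\le0$ on the horizon. Furthermore, by (3.4),

$$\partial_z(z^pU)=\tfrac34z^{p-3}\big[(8p-4)n-(3p+6)h-8z^5Q^2n\big],\tag{3.12}$$

which is nonpositive for $0\le p\le\frac12$. In this range $ph+4(n-h)\ge pn$, so

$$\dot F_0\le0,\qquad \dot F_{1/2}\le-\frac14\int_0^\xi nz^{-1/2}Y^2dz.\tag{3.13}$$

Write $\|\cdot\|$ for the $L^2$ norm on $(0,z_A)$, and let $K=\|Y(0)\|^2$ and $Z=z_A(0)$. Hardy's inequality $\|\psi/z\|\le2\|Y\|$ gives $\|Q\|\le4\|Y\|$. Together with (3.6) and (3.13), this shows that at all times

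$$\|Y\|^2\le K,\qquad \psi^2\le ZK,\qquad n\ge n_*:=e^{-16Z^4K}.\tag{3.14}$$

The second inequality in (3.13) now implies $\dot F_{1/2}\le-n_*F_0/(4\sqrt Z)$. We integrate this over a time $\tau$ and use that $F_0$ is nonincreasing:

$$F_0(t+\tau)\le\frac{4\sqrt Z}{n_*\tau}\,F_{1/2}(t).\tag{3.15}$$

Finally, integrating (3.8) across the exterior gives

$$1-(s_A/s_{eq})^{4/3}\le16\|Y\|^2.\tag{3.16}$$

Radiation of finite energy concentrated near the boundary has small $F_{1/2}$. By (3.15) and (3.16), the horizon absorbs it almost at once.

## 4 The dynamics of thin null shells

We next solve a finite dimensional model, which section 5 will show to be a limit of smooth vacuum solutions. Let $\nu$ in (3.6) consist of point masses $q_j>0$ at positions $0<\zeta_k<\dots<\zeta_J$. Between shells $j$ and $j+1$, and behind the last shell for $j=J$, we then have $n=n_j$ and $h=n_j(1-m_jz^4)$ with $n_j,m_j$ independent of $z$. Next to the boundary $n_{k-1}=m_{k-1}=1$. The jump of $n$ and the continuity of $h$ give

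$$\zeta_j^4q_j=\log\frac{n_{j-1}}{n_j},\qquad n_j(1-m_j\zeta_j^4)=n_{j-1}(1-m_{j-1}\zeta_j^4).\tag{4.1}$$

We call the configuration admissible if $1>m_k>\dots>m_J>0$ and $m_{j-1}\zeta_j^4<1$ for all $j$. Positions and masses with these properties determine $n_j$ and $q_j>0$ through (4.1). The zero of $h$ then lies behind all shells, at $z=m_J^{-1/4}$.

Let the shells move along outgoing rays while the masses $m_j$ stay constant. Differentiating (4.1), we obtain

$$\dot\zeta_j=-\tfrac12h(\zeta_j),\qquad \frac{d}{dt}\big(\zeta_j^4q_j\big)=-\frac{2}{\zeta_j}\,(n_{j-1}-n_j).\tag{4.2}$$

By (3.6) this is a closed system for $(\zeta,q)$, and it is smooth for ordered positive $\zeta_j$.

*An admissible configuration can be evolved backward for any length of time, and it stays admissible.* To see this, solve for the shells one at a time, beginning at the boundary. Shell $j$ obeys $\dot z=-\frac12n_{j-1}(t)(1-m_{j-1}z^4)$, where $n_{j-1}$ depends only on the shells already found. The constant $m_{j-1}^{-1/4}$ solves the same equation, and by (4.1) so does $\zeta_{j-1}(t)$. By uniqueness, $\zeta_j$ stays strictly between them. The outermost shell likewise stays between 0 and 1.

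Now prescribe any times and masses

$$0=t_0<t_1<\dots<t_J<t_{J+1}=\infty,\qquad 0<M_0<M_1<\dots<M_J=1.\tag{4.3}$$

We construct a history in which shell $k$ reaches the boundary at $t_k$, and the horizon mass on $(t_k,t_{k+1})$ is $M_k$. For $t>t_J$ there are no shells and the mass is 1. Suppose the history is known for $t>t_k$, so that at $t_k$ it consists of shells $k+1,\dots,J$ with $m_J=M_k$. Insert a new shell at $\zeta_k=0$ and replace

$$m_j\to m_j-\frac{b_k}{n_j}\quad(k\le j\le J),\qquad b_k=n_J\,(M_k-M_{k-1})>0.\tag{4.4}$$

This adds $b_kz^4$ to $h$ in every region. Hence (4.1) continues to hold with the same $n_j$, and with the same $\zeta_j,q_j$ for $j>k$. The masses stay ordered because $1/n_j$ increases with $j$, and the innermost one becomes $M_{k-1}>0$. The conditions $m_{j-1}\zeta_j^4<1$ survive because no mass has increased. We can therefore evolve backward to $t_{k-1}$ and repeat the step until we reach $t=0$.

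Read forward in time, this history solves (4.2) on each interval. At $t_k$ shell $k$ disappears, the other $\zeta_j,q_j$ are continuous, and the horizon mass jumps from $M_{k-1}$ to $M_k$. Rule (4.4) is the crossing relation of Dray, 't Hooft and Redmount [12], applied to the reflected shell as it falls through the others. Trains of null beams reflecting off the AdS boundary were used by Moschidis to prove instability results [13].

## 5 Results

**Every state thermalizes.** Take $\xi=z_A$ and put $\gamma=n_*/(4Z)$. From (3.13) we get $\dot F_{1/2}\le-\gamma F_{1/2}$, and hence $F_{1/2}(t)\le\sqrt ZKe^{-\gamma t}$. Using (3.15) with $\tau=1/\gamma$ gives $\|Y(t)\|^2\le Ke^{1-\gamma t}$ for $t\ge1/\gamma$. For earlier times the same bound follows from (3.14). With (3.16) and $\psi^2\le z\|Y\|^2$ we conclude that

$$1-\Big(\frac{s_A(t)}{s_{eq}}\Big)^{4/3}\le16K\,e^{1-\gamma t},\qquad B^2\le2Kz^4e^{1-\gamma t}.\tag{5.1}$$

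The rate $\gamma$ is not optimal, but (5.1) holds for data of any size. Together with (3.10), it shows that $s_A/s_{eq}$ is always continuous and nondecreasing, with limit 1.

**Every such curve is approximated.** To prove (1.2), fix a shell history from section 4. We replace its shells by short pulses of gravitational radiation. Short pulses were introduced by Christodoulou [14], and their convergence to null shells was established in a different setting by Luk and Rodnianski [15]. Here we have to follow them through the reflections, and we do so directly.

Choose a smooth $g$ with support in $(0,1)$, $\int g=0$ and $\int g^2=1$. For a small width $w$, set

$$Y(0,z)=\sum_{j=1}^J\sqrt{\frac{q_j(0)}{w}}\;g\Big(\frac{z-\zeta_j(0)}{w}\Big).\tag{5.2}$$

Then $B$ is smooth and compactly supported, and $\psi=O(\sqrt w)$. As $w\to0$, the function $h$ in (3.6) converges to that of the shells. The data therefore have an apparent horizon, with $Z\to M_0^{-1/4}$. Since $K=\sum_jq_j(0)$, the constants in (3.14) and (3.15) are uniform in $w$. Moreover $\int|Q|\,dz=O(\sqrt w)$, so by (3.10) the initial slope of $s_A$ is $O(w)$.

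Let $Y_j$ solve the transport equation $\partial_tY_j=\frac12\partial_z(hY_j)$, with the $j$-th term of (5.2) as initial value. Here $h$ is that of the exact solution. The support of $Y_j$ is carried along outgoing rays, so different pulses remain disjoint. By (3.9) each has width at most $we^{2t}$, and $\int|Y_j|\,dz=O(\sqrt w)$ is conserved. Let $\hat\zeta_j(t)$ be the ray starting at $\zeta_j(0)$, and let $\hat q_j=\|Y_j\|^2$. While the pulse lies in the exterior,

$$\dot{\hat\zeta}_j=-\tfrac12h(\hat\zeta_j),\qquad \dot{\hat q}_j=\tfrac12\int\partial_zh\;Y_j^2\,dz.\tag{5.3}$$

Both rates are bounded uniformly in $w$. For $t_{k-1}\le t<t_k$ define the remainder and the total error by

$$R=Y-\sum_{j\ge k}Y_j,\qquad \Delta=\|R\|+\sum_{j\ge k}\big(|\hat\zeta_j-\zeta_j|+|\hat q_j-q_j|\big).\tag{5.4}$$

We claim that *for each $t\in(t_{k-1},t_k)$ and small $w$, the pulses $j\ge k$ stay in the exterior up to time $t$, and $\Delta(t)\to0$ as $w\to0$.* The proof is an induction on $k$ that starts from $\Delta(0)=0$ and alternates between two steps.

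*Step 1: between reflections.* Let $k\le J$ and $t_{k-1}\le t'<t''<t_k$. Constants $C$ may depend on $t''$ and on the shell history, but not on $t'$, $w$ or $g$. Consider times $t\in[t',t'']$ up to which $\Delta$ has stayed below a small fixed number and the pulses have stayed in the exterior. Then $\hat\zeta_k$ is bounded away from zero.

We have $\psi=\int_0^zR+\sum_j\int_0^zY_j$. The sum vanishes for $z<\hat\zeta_k$ and is $O(\sqrt w)$ elsewhere. With $\kappa=\|R\|+\sqrt w$, Hardy's inequality therefore gives

$$\|\psi/z\|\le C\kappa,\qquad \int\Big|Q^2-\sum_{j\ge k}Y_j^2\Big|\,dz\le C\kappa.\tag{5.5}$$

In the region $z<\hat\zeta_k$ we have $R=Y$, so its norm there is nonincreasing by (3.13). Behind this ray we use $\partial_tR=\frac12\partial_z(hR)-\frac12U\psi$. Since $\partial_zh\le0$ and $\dot z_A\le0$, for any outgoing ray $\xi$ we have

$$\frac{d}{dt}\int_\xi^{z_A}R^2dz\le\int_\xi^{z_A}|U\psi R|\,dz.\tag{5.6}$$

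Taking $\xi=\hat\zeta_k$ and adding the two regions gives $\frac{d}{dt}\|R\|^2\le C\kappa\|R\|$.

Let $\tilde n,\tilde h$ be given by (3.6) with $d\tilde\nu=\sum_jY_j^2dz$. By (3.7) and (5.5), they differ from $n,h$ by $O(\kappa)$. Insert $\partial_zh=-4(n-h)/z$ into (5.3), and use that $z$ and $h$ vary by $O(w)$ across a pulse. The terms containing $h$ cancel to this accuracy, leaving

$$\frac{d}{dt}\big(\hat\zeta_j^4\hat q_j\big)=-\frac{2}{\hat\zeta_j}\int\tilde n\,z^4Y_j^2\,dz+O(\kappa).\tag{5.7}$$

The integral is exactly the drop of $\tilde n$ across pulse $j$. Shrinking each pulse to a point changes this drop, and changes $\tilde h$, by $O(w)$. Thus $(\hat\zeta,\hat q)$ solves (4.2) up to errors $O(\kappa)$. Gronwall's inequality now yields

$$\Delta(t)\le C\big(\Delta(t')+\sqrt w\big).\tag{5.8}$$

The same comparison shows that $h$ differs from its value in the shell history by $O(\Delta+\sqrt w)$. Evaluating at $z_A$ gives

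$$\big|z_A(t)-M_{k-1}^{-1/4}\big|\le C\big(\Delta(t)+\sqrt w\big).\tag{5.9}$$

The shells stay a finite distance from $M_{k-1}^{-1/4}$. If $\Delta(t')$ and $w$ are small, (5.8) and (5.9) therefore prevent either of our two working conditions from failing. By continuity, both estimates hold on all of $[t',t'']$. On the last interval, $k=J+1$, we have $\Delta=\|Y\|$, and they follow directly from (3.13) and (3.16).

*Step 2: across a reflection.* Assume the claim on $(t_{k-1},t_k)$. For small $\eta$, put $t_-=t_k-\eta^4$ and $t_+=t_k+\eta$. Let $\xi=\hat\zeta_{k+1}$, or $\xi=z_A$ if $k=J$. Constants are now independent of $\eta$, and $o(1)$ refers to $w\to0$ at fixed $\eta$.

Consider first the region $z>\xi$, which is present only for $k<J$. It is bounded away from $z=0$, so $U\psi$ is bounded there by (3.14). By (5.6), the norm of $R$ in this region stays below $C\eta+o(1)$ on $[t_-,t_+]$. The quantities $\hat\zeta_j,\hat q_j,\zeta_j,q_j$ with $j>k$ change at bounded rates, so their contribution to $\Delta$ is also at most $C\eta+o(1)$.

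These estimates hold until the horizon first touches a pulse $j>k$, and we must show that this does not happen. Discard the part of $Q^2dz$ that lies off the supports of these pulses. By (3.6), this can only lower $h$. On the supports, which have length $O(w)$, the function $Q$ differs in norm from $\sum_{j>k}Y_j$ by at most $C\eta+o(1)$. By (3.7),

$$h\ge h_+-C\eta-o(1),\tag{5.10}$$

where $h_+$ belongs to the shell history just after $t_k$. Since $h_+$ is positive at all remaining shells, $h$ cannot vanish on these pulses when $\eta$ and $w$ are small.

In the region $z<\xi$ we have $Y=Y_k+R$ at time $t_-$. Here $\|R\|=o(1)$, and $Y_k$ is supported in $z\le\eta^4/2+o(1)$. Hence $F_{1/2}(t_-)\le C\eta^2+o(1)$, and (3.15) gives $F_0(t_+)\le C\eta+o(1)$. This bounds the new remainder, which equals $Y$ in this region. Combining both regions,

$$\limsup_{w\to0}\Delta(t_+)\le C\sqrt\eta.\tag{5.11}$$

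Apply (5.8) on the next interval with $t'=t_+$. Letting first $w\to0$ and then $\eta\to0$ proves the claim there and completes the induction.

By (5.9), $s_A/s_{eq}$ converges as $w\to0$ to the step function that equals $M_k^{3/4}$ on $[t_k,t_{k+1})$, at every time other than $t_1,\dots,t_J$. Given $f$ and $\delta$, choose (4.3) so that this step function lies within $\delta/4$ of $f$. Its jumps are then at most $\delta/2$. Since $s_A/s_{eq}$ is nondecreasing and at most 1, we get $\limsup_{w\to0}\sup_t|s_A/s_{eq}-f|\le3\delta/4$. The initial slope is $O(w)$, so (1.2) follows.

**Consequences for ensemble averages.** Fix any $c>0$ and any small initial entropy fraction $\sigma_0$, for instance the values $0.1$ or $0.01$ used in [4]. Apply (1.2) to

$$f(t)=\min(\sigma_0+c\,\pi Tt,\;1).\tag{5.12}$$

All our estimates were uniform in the profile $g$. We may therefore draw $g$ from any probability distribution that is symmetric under $g\to-g$. Every member of the resulting ensemble starts far from equilibrium, has an arbitrarily small initial slope, and follows the whole linear stage to accuracy $\delta$. The Einstein equations are invariant under $B\to-B$, which reverses the pressure anisotropy, so the averaged pressures are exactly thermal at all times.

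All the criteria of section 2 are thus met. Yet the mean slope over any fixed interval of the linear stage is

$$\big(c+O(\delta)\big)\,\pi Ts_{eq},\qquad\text{with }c\in(0,\infty)\text{ arbitrary}.\tag{5.13}$$

Values $c>1$ violate (1.1). Values $c>2$ exceed what any Lyapunov spectrum could supply in the counting of [4].

One might try to single out an unbiased ensemble by requiring that it come from a measure invariant under time evolution, as the uniform measure on a quantum energy shell is. On the classical states considered here this is impossible. Fix $\sigma_0<1$, and let $X_t$ be the set of states of the given energy with $s_A(t)\le\sigma_0s_{eq}$. It is the preimage of $X_0$ under time evolution, so an invariant measure gives all $X_t$ the same weight. By (3.10) these sets decrease with $t$, and by (5.1) their intersection is empty. The weight of $X_0$ is therefore zero or infinite. In neither case does restriction to $X_0$ define an average over far from equilibrium states.

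**The bound for the event horizon.** We prove (1.3) in a more general setting, and restore $T$. Take the metric (3.1) with $d-1$ spatial directions and any unimodular $\hat g_{ij}(t,r)$. Allow a bulk matter stress tensor $\Theta_{ab}$ that obeys the dominant energy condition. In terms of the future directed null vectors $u=-\partial_r$ and $\ell=D$, the first two equations of (3.2) become

$$\begin{aligned}(d-1)\,\Sigma''/\Sigma&=-\tfrac14\mathrm{tr}\big[(\hat g^{-1}\hat g')^2\big]-8\pi G\,\Theta_{uu},\\ (\Sigma^{d-2}D\Sigma)'&=\Sigma^{d-1}\Big(\frac d2-\frac{8\pi G}{d-1}\Theta_{u\ell}\Big),\end{aligned}\tag{5.14}$$

with $\Theta_{uu},\Theta_{u\ell}\ge0$. Define

$$W=\Sigma^d-2\Sigma^{d-2}D\Sigma.$$

We impose the standard asymptotics $\Sigma'\to1$ and $W\to W_\infty=16\pi G\varepsilon/(d-1)$, where $\varepsilon$ is the conserved energy density. As before, each slice has an apparent horizon, where $D\Sigma=0$, on or behind the event horizon.

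A horizon has entropy density $s=\Sigma^{d-1}/4G$. The neutral black brane with this entropy has energy density

$$\mathcal E(s)=\frac{d-1}{16\pi G}(4Gs)^{d/(d-1)}.$$

We define $s_{eq}$ and $T$ by $\mathcal E(s_{eq})=\varepsilon$ and $T=d\mathcal E/ds|_{s_{eq}}$. In vacuum these are the entropy density and temperature of the final state.

The first equation in (5.14) gives $\Sigma'\ge1$, and the second then gives

$$W'=d\,\Sigma^{d-1}(\Sigma'-1)+\frac{16\pi G}{d-1}\Sigma^{d-1}\Theta_{u\ell}\ge0.\tag{5.15}$$

Hence $\Sigma_A^d\le W\le W_\infty$ outside the apparent horizon. The event horizon is generated by outgoing rays, so

$$\frac{ds_E}{dt}=\frac{d-1}{4G}\Sigma^{d-2}D\Sigma=\frac{d-1}{8G}\big(\Sigma_E^d-W\big)\le\frac{d-1}{8G}\big(\Sigma_E^d-\Sigma_A^d\big).$$

Along any outgoing ray in the exterior, $D\Sigma\ge(\Sigma^d-W_\infty)/(2\Sigma^{d-2})$. A ray with $\Sigma^d>W_\infty$ therefore reaches the boundary in finite time, which shows that $s_E\le s_{eq}$. Since $\mathcal E$ is convex, we arrive at

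$$\frac{ds_E}{dt}\le2\pi\big[\mathcal E(s_E)-\mathcal E(s_A)\big]\le2\pi T\,(s_E-s_A).\tag{5.16}$$

For $d=4$ we have $\varepsilon=\frac34Ts_{eq}$, and this is (1.3). To first order around equilibrium, the relation $ds_E/dt=2\pi T(s_E-s_A)$ is the result of [9]. Equation (5.16) shows that for homogeneous states it survives, as an inequality, arbitrarily far from equilibrium.

Dropping $\mathcal E(s_A)$ and using $\mathcal E(s)\le\frac{d-1}{d}Ts$ for $s\le s_{eq}$, we also obtain

$$\frac{ds_E}{dt}\le\frac{d-1}{d}\,2\pi T\,s_E\le2\pi\varepsilon.\tag{5.17}$$

This is linear in $s_E$, so it holds for every ensemble average at fixed energy. In particular, for $d=4$ the event horizon does satisfy (1.1) as long as $\langle s_E\rangle\le\frac23s_{eq}$.

**The constants are optimal.** Return to the vacuum equations in $d=4$ with $\pi T=1$. Take a single pulse near the boundary, $Y(0,z)=a\,w^{-1/2}g(z/w-1)$. By scaling, $\beta=\int Q^2dz$ is independent of $w$, and we can give it any value in $(0,1)$ by choosing $a$. Behind the pulse, (3.6) and (3.8) give $n=1+O(w^4)$ and $m=1-\beta+O(w^4)$. Thus $K$ and $Z$ stay bounded as $w\to0$, while $F_{1/2}(0)=O(\sqrt w)$.

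By (3.15) and (3.16), $z_A(\tau)=1+O(w^{1/4})$ at the time $\tau=w^{1/4}$. Outgoing rays have $|\dot z|\le\frac12$, so the position $z_E$ of the event horizon satisfies

$$1\le z_E(0)\le z_A(\tau)+\tau/2\to1.$$

Since $\dot s_E/s_{eq}=\frac32z_E^{-4}h(z_E)$, the initial values converge as $w\to0$ to

$$s_E\to s_{eq},\qquad s_A\to(1-\beta)^{3/4}s_{eq},\qquad \frac{ds_E}{dt}\to\frac32\beta\,\pi Ts_{eq}.\tag{5.18}$$

The first inequality in (1.3) is saturated in this limit for every $\beta$. As $\beta\to0$, the ratio of $ds_E/dt$ to $2\pi T(s_E-s_A)$ tends to 1. As $\beta\to1$, the growth rate tends to $\frac32\pi Ts_{eq}$, which saturates (5.17).

## 6 Conclusion

We have determined, up to arbitrarily small uniform errors, all apparent horizon entropy curves of homogeneous isotropization in large $N$, strongly coupled $\mathcal N=4$ SYM. The only constraints are the second law and the approach to equilibrium. This does not conflict with the numerical value found in [4], but it shows that the value is a property of the ensembles sampled there. Without an independently justified measure on states, it carries no information about the Lyapunov spectrum. We have also shown that no such measure can be obtained by restricting an invariant measure on the classical states.

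The event horizon obeys a speed limit in each individual state. With $s_{eq}=\pi^2N^2T^3/2$, its optimal value is

$$\sup\frac{ds_E}{dt}=\frac32\pi Ts_{eq}=\frac34\pi^3N^2T^4,\tag{6.1}$$

which is $3/2$ times the conjectured rate. The MSS exponent $2\pi T$ appears as the optimal coefficient in (1.3), where it multiplies the difference of the two horizon entropies.

Our results do not address the quantum Lyapunov spectrum itself, or its proposed relation to entanglement growth [3]. It remains open whether (5.16) has a counterpart for inhomogeneous states, and how it is corrected at finite coupling.
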